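\documentclass[11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,latexsym}

\let\phi=\varphi
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\IP}{{\mathbb P}}
\newcommand{\IE}{{\mathbb E}}
\newcommand{\Po}{{\mathtt P}_{\omega}}
\newcommand{\om}{\omega}
\newcommand{\alf}{\alpha}
\newcommand{\dd}{\mathrm{d}}
\def\P{\mathbf{P}}
\newcommand{\qed}{\hfill$\Box$\par\medskip}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\allowdisplaybreaks

\title{Random walk in slowly decreasing random potential:\\
necessary and sufficient conditions for the law of large numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the random walk $X$ on $\Z^+$ whose potential has increments $\om_y-by^{-\alf}$, where $b>0$ and the $\om_y$ are i.i.d.\ and centred. For $\alf<1/2$ and $\om_1$ with exponential moments, Gallesco, Popov and Sch\"utz proved that $X_t\sim(C^*\ln t/\ln\ln t)^{1/\alf}$ almost surely. For every $\alf>0$ and every nondegenerate centred law of $\om_1$, we decide whether $X_t/f(t)\to1$ for some deterministic $f$, almost surely or in probability, and we identify $f$. When the variance is finite, their theorem holds if and only if $\IE[(\om_1^+/\ln(e+\om_1^+))^{1/\alf}]<\infty$; otherwise no normalization gives a strong law. When the variance is infinite, other speeds appear, and the strong law also requires a Lorentz-type integral condition on the tail.
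\end{abstract}

\section{Introduction and results}

Let $\om=(\om_y)_{y\ge1}$ be i.i.d.\ real random variables and let $b>0$, $\alf>0$. Put $q_0=0$ and
\[
q_y=\frac{\exp(\om_y-by^{-\alf})}{1+\exp(\om_y-by^{-\alf})},\qquad y\ge1 .
\]
Given $\om$, let $X$ be the continuous time Markov chain on $\Z^+$ which jumps from $y$ to $y+1$ at rate $1-q_y$ and to $y-1$ at rate $q_y$. The symbols $\IP$ and $\IE$ refer to the environment. The quenched law of the walk started at $x$ is $\Po^x$, we set $\Po=\Po^0$, and $\P$ is the averaged law $\IP(\dd\om)\Po$. Our only standing assumption is the following.

\medskip\noindent
\textbf{Condition C.} $0<\IE|\om_1|<\infty$ and $\IE[\om_1]=0$.
\medskip

For $b=0$ and finite variance this is Sinai's walk \cite{Sinai}, whose position is random on the scale $\ln^2t$. Power law perturbations of it were studied by Menshikov and Wade \cite{MW1,MW2} in uniformly elliptic environments. For $\alf<1/2$ they showed that the walk is transient and that it is of order $(\ln t)^{1/\alf}$, up to powers of $\ln\ln t$. Gallesco, Popov and Sch\"utz \cite{GPS} found the exact asymptotics. Assuming that $\alf<1/2$ and that $\IE[e^{\theta\om_1}]<\infty$ for all $\theta$ near $0$, they proved that
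\begin{equation}\label{GPS}
\lim_{t\to\infty}\frac{X_t}{(C^*\ln t/\ln\ln t)^{1/\alf}}=1\quad\P\text{-a.s.},\qquad C^*=\frac{2\alf b}{\sigma^2(1-2\alf)},
\end{equation}
where $\sigma^2=\IE[\om_1^2]$. The exponential moments serve there to couple the potential with a Brownian motion.

Less is known for heavy tails. Singh \cite{Singh} showed that a diffusion in a stable potential with positive jumps and constant drift is governed by the largest jump and has a random limit. Hryniv, Menshikov and Wade \cite{HMW} studied a related model with heavy tails and vanishing drift, and left open its speed in the transient case.

We ask for which $\alf$ and which laws of $\om_1$ a statement such as (\ref{GPS}) is true, with any normalization whatever. To state the answer, let
\[
\Lambda(\theta):=\IE\big[e^{-\theta|\om_1|}-1+\theta|\om_1|\big],\qquad\theta\ge0 .
\]
This function is finite and strictly convex, and $\Lambda(\theta)/\theta$ increases from $0$ to $\IE|\om_1|$. Hence, for $x>x_0:=(b/\IE|\om_1|)^{1/\alf}$, we can define $\theta(x)$, $N(x)$ and $h(x)$ by
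\begin{equation}\label{defh}
\frac{\Lambda(\theta(x))}{\theta(x)}=bx^{-\alf},\qquad N(x):=x\Lambda(\theta(x)),\qquad h(x):=\frac{\ln(1+N(x))}{\theta(x)} .
\end{equation}
If $\alf<1/2$, then $h$ is continuous and strictly increasing to infinity (Lemma~\ref{Lh}). In this case we put, for large $t$,
\[
s(t):=h^{-1}(\ln t),
\]
and we consider two conditions.

\medskip\noindent
\textbf{Condition L.} For every $\eps>0$, \ $\displaystyle\int_1^\infty\Big(y^{\frac1{1-\alf}}\,\IP[|\om_1|>y]\Big)^{\eps}\,\frac{\dd y}{y}<\infty$.

\medskip\noindent
\textbf{Condition R.} \ $\displaystyle\sum_{n>x_0}\IP[\om_1>h(n)]<\infty$.
\medskip

\begin{theo}\label{Strong}
Under Condition C, the following are equivalent.
\begin{itemize}
\item[(i)] There is a deterministic function $f>0$ such that $X_t/f(t)\to1$ $\P$-a.s.\ as $t\to\infty$.
\item[(ii)] $\alf<1/2$ and Conditions L and R hold.
\end{itemize}
In this case $f(t)\sim s(t)$. Moreover, if $\alf<1/2$ and Condition R fails, then $\liminf_{t\to\infty}X_t/s(t)=0$ $\P$-a.s.
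\end{theo}

The weak law has a parallel description. By monotonicity of the tails, the next two conditions are implied by L and R respectively.

\medskip\noindent
\textbf{Condition L$_0$.} \ $y^{\frac1{1-\alf}}\,\IP[|\om_1|>y]\to0$ as $y\to\infty$.

\medskip\noindent
\textbf{Condition R$_0$.} \ $x\,\IP[\om_1>h(x)]\to0$ as $x\to\infty$.

\begin{theo}\label{Weak}
Under Condition C, there is a deterministic function $f>0$ such that $X_t/f(t)\to1$ in $\P$-probability if and only if $\alf<1/2$ and Conditions L$_0$ and R$_0$ hold. In this case $f(t)\sim s(t)$.
\end{theo}

No regularity of the tails is assumed in these theorems. For finite variance they give the exact range of validity of (\ref{GPS}), which involves no further restriction on the left tail.

\begin{cor}\label{CorVar}
Assume Condition C, $\sigma^2=\IE[\om_1^2]<\infty$ and $\alf<1/2$. Then (\ref{GPS}) holds if and only if
\[
\IE\Big[\Big(\frac{\om_1^+}{\ln(e+\om_1^+)}\Big)^{1/\alf}\Big]<\infty .
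\]
The convergence in (\ref{GPS}) holds in $\P$-probability if and only if $(y/\ln y)^{1/\alf}\,\IP[\om_1>y]\to0$. In both cases, if the condition fails then no other normalization works.
\end{cor}

For infinite variance the speed changes.

\begin{cor}\label{CorStable}
Assume Condition C and $\IP[|\om_1|>y]\sim c\,y^{-\kappa}$, with $c>0$ and $1<\kappa<2$. Then (i) of Theorem~\ref{Strong} holds if and only if $\alf<1-1/\kappa$ and $\IE[(\om_1^+/\ln(e+\om_1^+))^{(\kappa-1)/\alf}]<\infty$. In this case, $\P$-a.s.,
\[
X_t\sim\Big(C_\kappa\frac{\ln t}{\ln\ln t}\Big)^{\frac{\kappa-1}{\alf}},\qquad
C_\kappa=\frac{\alf}{\kappa-1-\kappa\alf}\Big(\frac{b(\kappa-1)}{c\,\Gamma(2-\kappa)}\Big)^{\frac1{\kappa-1}} .
\]
\end{cor}

The exponent $(\kappa-1)/\alf$ was suggested in \cite[Section 2.5]{HMW} for the model of that paper, which has symmetric tails. In our model the strong law with this exponent requires the right tail to be much lighter than the left one.

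Condition L says that $\om_1$ belongs to all the Lorentz spaces $L^{p,r}$, $r>0$, with $p=1/(1-\alf)$. It is stronger than $\IE|\om_1|^p<\infty$, which is the condition for the potential to obey its own strong law. For example, let $\om_1$ be bounded above, with $\IP[\om_1<-y]\sim y^{-p}(\ln y)^{-r}$ and $r>1$. Then $X_t/s(t)\to1$ in probability, but there is no strong law, however large $r$ is.

As in \cite{GPS,MW2,Singh}, we compare the logarithm of a hitting time with the maximal draw-up of the potential. We do not use a Brownian approximation. Instead, $\theta(x)$ plays the role of a local Cram\'er exponent, as in the constant drift theory of Iglehart \cite{Igl} and of Kesten, Kozlov and Spitzer \cite{KKS}. Informally, $[0,x]$ contains $N(x)$ traps with exponential depths of rate $\theta(x)$, and the deepest has depth $h(x)$. The larger part of the work is to exclude all other normalizations, a question in the spirit of Chow and Robbins \cite{CR}.

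Section~\ref{Aux} contains estimates for birth and death chains and for draw-ups. In Section~\ref{Tech} we find the growth of the draw-up of the potential. Theorem~\ref{Weak} is proved in Section~\ref{SecWeak}, and Theorem~\ref{Strong} and the corollaries in Section~\ref{SecStrong}.

\section{Notations and auxiliary facts}\label{Aux}

Let $d(x):=bx^{-\alf}$, $S_n:=\om_1+\dots+\om_n$ and $G(y):=\IE[(\om_1-y)^+]$. The potential and its maximal draw-up are
\[
U(n):=S_n-\sum_{k=1}^nd(k),\qquad D(n):=\max_{0\le i\le j\le n}(U(j)-U(i)).
\]
The measure given by $\pi(0)=1$ and $\pi(y)=e^{-U(y)}+e^{-U(y-1)}$, $y\ge1$, is reversible for $X$, and the edge $\{j,j+1\}$ has resistance $e^{U(j)}$. Let $\Pi(n):=\sum_{y\le n}\pi(y)$ and $\tau_n:=\inf\{t\ge0:X_t=n\}$. A real argument of $U$, $D$, $\Pi$ or $\tau$ stands for its integer part. The letters $c,C$ denote positive constants, which may depend on the model and on parameters that are held fixed.

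Put $p:=1/(1-\alf)$ if $\alf<1/2$, and $p:=2$ otherwise. Then $1<p\le2$ and
\begin{equation}\label{drift}
\sum_{1\le k\le x}d(k)\le2bx^{1/p}.
\end{equation}
Let $\phi(u):=e^u-1-u=u^2\int_0^1(1-r)e^{ru}\,\dd r$, so that $\Lambda(\theta)=\IE[\phi(-\theta|\om_1|)]$. For $u\ge0$ and $0\le a\le1$,
\begin{equation}\label{phi}
\phi(au)\le a^2\phi(u),\qquad\phi(-u)\le\phi(u)\le e^{2u}\phi(-u),\qquad\tfrac13(u^2\wedge u)\le\phi(-u)\le u^2\wedge u .
\end{equation}
Also, $u\mapsto\phi(-u)$ is $1$-Lipschitz on $[0,\infty)$, and $\Lambda(\theta)/\theta^2$ is nonincreasing. By strict convexity $\Lambda(\theta)/\theta$ has a positive derivative, so $\theta(x)$ is smooth and decreases to $0$.

We use truncated moments in the manner of Pruitt \cite{Pruitt}. For $y>0$ let
\[
Z_y:=(\om_1\wedge y)/y,\qquad\bar Z_y:=Z_y\vee(-1),\qquad\mu(y):=\IE[\bar Z_y],\qquad Q(y):=\IE[\bar Z_y^2].
\]
By (\ref{phi}) and Condition C,
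\begin{equation}\label{Q}
\IP[|\om_1|\ge y]\le Q(y)\le3\Lambda(1/y),\qquad|\mu(y)|\le3\Lambda(1/y).
\end{equation}
Truncation and Kolmogorov's inequality give
\begin{equation}\label{Kolm}
\IP\Big[\max_{k\le n}|S_k/y-k\mu(y)|>1/8\Big]\le65\,nQ(y).
\end{equation}
We recall three classical facts (see e.g.\ \cite{Kall}). Under Condition C, $\liminf S_n=-\infty$ a.s.\ (Chung--Fuchs). If in addition $p<2$ and $\IE|\om_1|^p<\infty$, then $S_n/n^{1/p}\to0$ a.s.\ (Marcinkiewicz--Zygmund). Finally, $\IP[W\ge\IE[W]/2]\ge\IE[W]^2/(4\IE[W^2])$ for a positive square integrable $W$ (Paley--Zygmund).

The next two propositions are standard in nature. We prove them because we need them without any ellipticity.

\begin{prop}\label{Hit}
For every $\om$ and $n\ge2$, \ $\Po\big[|\ln\tau_{n+1}-D(n)|>4\ln n\big]\le4n^{-2}$.
\end{prop}
\textit{Proof.} By the gambler's ruin formula, the total time spent at $i\le n$ before $\tau_{n+1}$ is exponential with mean $m_i=\pi(i)\sum_{j=i}^ne^{U(j)}$. We have $\sum_im_i\le(n+1)(n+2)e^{D(n)}\le3n^2e^{D(n)}$, so $\Po[\tau_{n+1}>n^4e^{D(n)}]\le3n^{-2}$. We also have $\max_im_i\ge e^{D(n)}$, so $\Po[\tau_{n+1}<n^{-4}e^{D(n)}]\le n^{-4}$.
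\qed

\begin{prop}\label{Mono}
For every $\om$, all $0\le m\le n$ and all $t,t'>0$,
\[
\Po[\tau_n\le t,\ X_t\le m]\le\frac{\Pi(m)}{\Pi(n)}\le\frac{\Po[X_{t'}\le m]}{\Po[X_{t'}\le n]} .
\]
Moreover, $\Po[X_t=y]\le\pi(y)$ for all $y$.
\end{prop}
\textit{Proof.} Two independent copies of the chain cannot cross without meeting, so $\Po^y[X_u\le m]$ is nonincreasing in $y$. By reversibility, for all $u\ge0$,
\[
\Pi(n)\,\Po^n[X_u\le m]\le\sum_y\pi(y)\Po^y[X_u\le m]=\Pi(m).
\]
The strong Markov property at $\tau_n$ gives the first inequality. Next, $\Po[X_{t'}=y]/\pi(y)=\Po^y[X_{t'}=0]$ is at most $1$ and nonincreasing in $y$. Its $\pi$-average over $[0,m]$ is therefore at least its $\pi$-average over $[0,n]$. This gives the other two statements.
\qed

Now let $\xi_1,\xi_2,\dots$ be independent integrable random variables. Put $R_0=0$ and $R_k=(R_{k-1}+\xi_k)^+$, and for $z>0$ let $T_z:=\min\{k:R_k\ge z\}$. Thus $T_z$ is the first time at which the partial sums of the $\xi_k$ achieve a draw-up of at least $z$.

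\begin{prop}\label{Draw}
Let $\theta>0$.
\begin{itemize}
\item[(a)] If $\IE[e^{\theta\xi_k}]\le1$ for all $k\le n$, then $\IP[T_z\le n]\le\theta\sum_{k\le n}|\IE[\xi_k]|\big/\phi(\theta z)$.
\item[(b)] If the $\xi_k$ are i.i.d., $\xi_1\le y$ and $\ell:=\ln\IE[e^{\theta\xi_1}]>0$, then $\IE[T_z]\le e^{\theta(z+y)}/\ell$.
\item[(c)] Under the assumptions of (b), for every integer $m\ge1$,
\[
\IP[T_z\le2m]+\IP[\xi_1+\dots+\xi_m>-z]\ge\frac m{4\IE[T_z]+2m} .
\]
\end{itemize}
\end{prop}
\textit{Proof.} (a) Since $\phi(u^+)\le\phi(u)$, the conditional mean of $\phi(\theta R_k)$ given the past is at most $\phi(\theta R_{k-1})+\theta|\IE[\xi_k]|$. Stop at $T_z\wedge n$.

(b) The conditional mean of $e^{\theta R_k}$ is at least $e^{\ell}e^{\theta R_{k-1}}\ge e^{\theta R_{k-1}}+\ell$. As $R_{T_z\wedge n}\le z+y$, we get $\ell\,\IE[T_z\wedge n]\le e^{\theta(z+y)}$ for all $n$.

(c) Denote the left-hand side by $\rho$. Suppose that $jm<T_z\le(j+1)m$ with $j\ge1$. If $R$ vanishes somewhere in $[(j-1)m,jm]$, there is a draw-up of at least $z$ inside $[(j-1)m,(j+1)m]$. If not, the sum of the $\xi_k$ over $((j-1)m,jm]$ equals $R_{jm}-R_{(j-1)m}>-z$. Hence $\IP[jm<T_z\le(j+1)m]\le\rho$, and this is also true for $j=0$. Therefore $1/2\le\IP[T_z\le2\IE[T_z]]\le(2\IE[T_z]/m+1)\rho$.
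\qed

\section{Technical lemmas}\label{Tech}

In this section $\alf<1/2$ and $\beta:=1-2\alf$. Lemma~\ref{Lh} gives the scaling properties of $h$, and Lemma~\ref{LN} expresses Conditions L$_0$ and L in terms of $N$. Lemma~\ref{Ljump} bounds the contribution of large positive values of $\om_1$ to a truncated exponential moment. From it we deduce in Lemma~\ref{Lcum} that $\theta(x)$ is the relevant Cram\'er exponent, and in Lemma~\ref{LD} that $D$ follows $h$.

For $w,x>0$ define
\[
h_w(x):=\frac w{d(x)}\ln\Big(1+\frac{xd(x)^2}w\Big).
\]
The function $v(x):=d(x)/\theta(x)=\Lambda(\theta(x))/\theta(x)^2$ is nondecreasing, and
\begin{equation}\label{hv}
N(x)=x\theta(x)d(x)=xd(x)^2/v(x),\qquad h(x)=h_{v(x)}(x).
\end{equation}

\begin{lm}\label{Lh}
The function $h_w(x)$ is strictly increasing in $w$ and in $x$, and $h_w(x)\le xd(x)$. For $\lambda\ge1$,
\[
h_{\lambda w}(x)\le\lambda h_w(x),\qquad h(\lambda x)\ge\lambda^\alf h(x),\qquad N(\lambda x)\le\lambda N(x).
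\]
In particular, for fixed $\lambda>1$, we have $h(\lambda x)-h(x)\ge cx^\alf$ for large $x$.
\end{lm}
\textit{Proof.} The statements on the dependence on $w$ hold because $\ln(1+u)$ is increasing and $u^{-1}\ln(1+u)$ decreases strictly from $1$. Since $xd(x)^2=b^2x^\beta$ is increasing, $h_w(\lambda x)\ge\lambda^\alf h_w(x)$. The rest follows from (\ref{hv}) and the monotonicity of $v$ and $\theta$.
\qed

\begin{lm}\label{LN}
Condition L$_0$ is equivalent to $y^p\Lambda(1/y)\to0$ as $y\to\infty$, and to $N(x)\to\infty$ as $x\to\infty$. For any fixed $\lambda>1$, Condition L is equivalent to
\begin{equation}\label{Nsum}
\sum_{k:\,\lambda^k>x_0}N(\lambda^k)^{-\eps}<\infty\quad\text{for all }\eps>0 .
\end{equation}
\end{lm}
\textit{Proof.} Put $\eta(y):=y^p\Lambda(1/y)$ and $a_j:=2^{jp}\IP[|\om_1|>2^j]$, $j\in\Z$. By (\ref{Q}), $y^p\IP[|\om_1|>y]\le3\eta(y)$. Conversely, we use (\ref{phi}) and split according to the events $\{2^j<|\om_1|\le2^{j+1}\}$. With $\delta=(2-p)\wedge(p-1)>0$ this gives
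\[
\eta(y)\le C\sum_{j\in\Z}2^{-\delta|j-k|}a_j,\qquad2^k\le y\le2^{k+1}.
\]
Note that $a_j\le2^{jp}$, and that $u\mapsto u^\eps$ is subadditive for $\eps\le1$. Hence L$_0$ is equivalent to $\eta(y)\to0$, and L is equivalent to $\int_1^\infty\eta(y)^\eps\,\dd y/y<\infty$ for all $\eps>0$.

Substitute $y=1/\theta(x)=bx^{1/p}/N(x)$. Then $\eta(y)=b^pN(x)^{1-p}$, which proves the first assertion. Furthermore,
\[
\int_{1/\theta(x_1)}^{1/\theta(x_2)}\big(b^{-p}\eta(y)\big)^{\frac\eps{p-1}}\frac{\dd y}y
=\frac1p\int_{x_1}^{x_2}N(x)^{-\eps}\frac{\dd x}x+\frac{N(x_2)^{-\eps}-N(x_1)^{-\eps}}\eps .
\]
On $[\lambda^k,\lambda^{k+1}]$ we have $N(\lambda^{k+1})/\lambda\le N(x)\le\lambda N(\lambda^k)$, so the integral on the right converges together with the series in (\ref{Nsum}). Each of L and (\ref{Nsum}) implies $N(x)\to\infty$, so that the last term stays bounded as $x_2\to\infty$. The second assertion follows.
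\qed

\begin{lm}\label{Ljump}
There is a constant $K_1$, depending only on $\alf$, with the following property. Let $m_0,w,B>0$ and $x\ge2m_0$. Suppose that $\IP[\om_1>h_w(m)]\le B/m$ for all $m\ge m_0$ of the form $2^{-j}x$, $j=0,1,\dots$ Then, with $\theta=d(x)/w$ and $M=2m_0d(2m_0)$,
\[
\IE\big[\phi\big(\theta(\om_1\wedge h_w(x))\big);\ \om_1>M\big]\le K_1B\,\theta d(x).
\]
\end{lm}
\textit{Proof.} Let $J\ge1$ be the largest integer with $2^{-J}x\ge m_0$. By Lemma~\ref{Lh}, $h_w(2^{-J}x)\le M$. Put $a=2^{-\alf}$ and $u_j=2^{-\beta j}x\theta d(x)$, so that $\theta h_w(2^{-j}x)=a^j\ln(1+u_j)$. We split according to the smallest $j\ge0$ such that $\om_1>h_w(2^{-j-1}x)$. This bounds the expectation by
\[
\frac{2B}x\sum_{j=0}^{J-1}2^j\phi\big(a^j\ln(1+u_j)\big).
\]
The term $j=0$ is at most $u_0$. For $j\ge1$ we use (\ref{phi}) and the inequality $\phi(a\ln(1+u))\le u^2\wedge u^a$:
\[
2^j\phi\big(a^j\ln(1+u_j)\big)\le2^ja^{2j-2}(u_j^2\wedge u_j^a)\le2u_0\,(u_j\wedge u_j^{a-1}).
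\]
The $u_j$ form a geometric sequence of ratio $2^{-\beta}$, and $a<1$. So $\sum_j(u_j\wedge u_j^{a-1})$ is bounded by a constant depending only on $\alf$. It remains to note that $u_0/x=\theta d(x)$.
\qed

\begin{lm}\label{Lcum}
Assume L$_0$ and R$_0$. As $x\to\infty$, uniformly in $y\in[1/\theta(x),h(x)]$,
\[
G(y)=o(d(x))\qquad\text{and}\qquad\ln\IE\big[e^{\theta(x)(\om_1\wedge y)}\big]\sim\theta(x)d(x).
\]
\end{lm}
\textit{Proof.} Write $\theta=\theta(x)$, $h=h(x)$, $\Lambda=\Lambda(\theta)=\theta d(x)$. Since $N(x)\to\infty$, we have $\theta h\to\infty$. Fix $\eps>0$ and choose $m_0>x_0$ such that $\IP[\om_1>h(m)]\le\eps/m$ for $m\ge m_0$. As $h_{v(x)}(m)\ge h(m)$ for $m_0\le m\le x$, Lemma~\ref{Ljump} gives
\[
A:=\IE\big[\phi(\theta(\om_1\wedge h));\ \om_1>M\big]\le K_1\eps\Lambda,
\]
where $M$ does not depend on $x$. Using $h(m)\le md(m)$, we also get
\[
\theta G(h)\le\theta\sum_{j\ge0}h(2^{j+1}x)\,\IP[\om_1>h(2^jx)]\le2\eps\theta\sum_{j\ge0}d(2^{j+1}x)=\frac{2\eps\Lambda}{2^\alf-1} .
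\]
Take $x$ so large that $M<1/\theta<h$. Since $u\le2\phi(u)$ for $u\ge1$, we have $\theta G(y)\le\theta G(1/\theta)\le2A+\theta G(h)$. As $\eps$ is arbitrary, this proves the first claim. For the second, write
\[
\IE\big[e^{\theta(\om_1\wedge y)}\big]-1-\Lambda=\IE\big[\phi(\theta(\om_1\wedge y))-\phi(-\theta|\om_1|)\big]-\theta G(y).
\]
By (\ref{phi}), the event $\{\om_1\le M\}$ contributes between $0$ and $(e^{2\theta M}-1)\Lambda=o(\Lambda)$ to the expectation. On $\{\om_1>M\}$ the first term contributes at most $A$. The second contributes at most $A+\theta G(h)$ in absolute value, by (\ref{phi}) and the Lipschitz property. Thus the left-hand side is $o(\Lambda)$, and $\Lambda\to0$.
\qed

\begin{lm}\label{LD}
Let $\lambda>1$. Under L$_0$ and R$_0$, the inequalities $h(x/\lambda)\le D(x)\le h(\lambda x)$ hold with probability tending to $1$ as $x\to\infty$. Under L and R, they hold $\IP$-a.s.\ for all large $x$.
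\end{lm}
\textit{Proof.} Let $x$ be large, $\theta=\theta(x)$ and $N=N(x)$. First take $\xi_k=\om_k\wedge h(x)-d(k)$ for $k\le x/\lambda$. Here $d(k)\ge\lambda^\alf d(x)$, so $\IE[e^{\theta\xi_k}]\le1$ by Lemma~\ref{Lcum}. The same lemma and (\ref{drift}) give $\theta\sum_k|\IE[\xi_k]|\le3N$. Proposition~\ref{Draw}(a) with $z=\lambda^\alf h(x)\le h(\lambda x)$ yields
\begin{equation}\label{up}
\IP\Big[D(x/\lambda)\ge h(\lambda x),\ \max_{k\le x}\om_k\le h(x)\Big]\le\frac{3N}{\phi(\lambda^\alf\ln(1+N))}\le CN^{1-\lambda^\alf}.
\end{equation}
Next take $\xi_k=\om_k\wedge\theta^{-1}-d(\lambda x)$ for $k>\lambda x$. These variables are i.i.d.\ and $\xi_k\le U(k)-U(k-1)$. By Lemma~\ref{Lcum}, $\ln\IE[e^{\theta\xi_k}]\sim(1-\lambda^{-\alf})N/x$. Proposition~\ref{Draw}(b) with $z=\lambda^{-\alf}h(x)\ge h(x/\lambda)$ and Markov's inequality yield
\begin{equation}\label{low}
\IP\big[D(\lambda^2x)<h(x/\lambda)\big]\le CN^{\lambda^{-\alf}-1}.
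\end{equation}
Both bounds tend to $0$, and $\IP[\max_{k\le x}\om_k>h(x)]\to0$ by R$_0$. Under L both bounds are summable along $x=\lambda^j$, by Lemma~\ref{LN}. Under R, a.s.\ $\om_k\le h(k)$ for large $k$, and so $\max_{k\le x}\om_k\le h(x)$ for large $x$. Thus
\[
h(\lambda^{j-3})\le D(\lambda^j)\le D(\lambda^{j+1})\le h(\lambda^{j+3})
\]
holds with probability tending to $1$ in the first case, and a.s.\ for all large $j$ in the second. By monotonicity we obtain the lemma with $\lambda^4$ in place of $\lambda$, which suffices.
\qed

\section{Proof of Theorem~\ref{Weak}}\label{SecWeak}

We begin with sufficiency. Assume $\alf<1/2$, L$_0$ and R$_0$, and fix $a\in(0,1)$. By Lemma~\ref{LD}, Proposition~\ref{Hit} and the last statement of Lemma~\ref{Lh},
\begin{equation}\label{tauweak}
\P[\tau_{as(t)}\le t<\tau_{s(t)/a}]\to1 .
\end{equation}
Apply (\ref{Q}) and (\ref{Kolm}) with $y=\eps n^{1/p}$. As $n\Lambda(1/y)\to0$ by Lemma~\ref{LN}, we see that $n^{-1/p}\max_{k\le n}|S_k|\to0$ in probability. Consequently $n^{-1/p}\ln\Pi(n)\to bp$, and $\Pi(an)/\Pi(n)\to0$, in probability. By Proposition~\ref{Mono}, $\P[\tau_{as(t)}\le t,\,X_t\le a^2s(t)]\to0$. Together with (\ref{tauweak}), this shows that $X_t/s(t)\to1$ in $\P$-probability. Any other admissible $f$ must then satisfy $f\sim s$.

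\medskip
For the rest of the section $\alf>0$ is arbitrary, and we assume that $X_t/f(t)\to1$ in $\P$-probability. We first extract two properties of the potential in which $f$ does not appear.

\begin{lm}\label{Lnec}
\begin{itemize}
\item[(a)] For every $a\in(0,1)$, \ $\IP[\min_{an\le k\le n}U(k)\le\ln(4n)]\to1$ as $n\to\infty$.
\item[(b)] Let $n,y\to\infty$ along a sequence such that $\liminf\IP[D(n)\le y-4\ln n]>0$. Then $n\IP[\om_1\ge y]\to0$ along this sequence.
\end{itemize}
\end{lm}
\textit{Proof.} Since $\liminf S_n=-\infty$, the measure $\pi$ is a.s.\ infinite and $X$ is not positive recurrent. So $X_t\to\infty$ in probability, and $f(t)\to\infty$. The increments $X_{k+1}-X_k$ are tight, whence $f(k+1)/f(k)\to1$. There are therefore times $t_x\to\infty$ such that $f(t_x)\sim x$ as $x\to\infty$.

(a) Take $t=t_{(1+a)n/2}$. With $\IP$-probability tending to $1$,
\[
\tfrac12\le\Po[an+1<X_t\le n]\le2n\max_{an\le k\le n}e^{-U(k)},
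\]
where the second inequality comes from $\Po[X_t=k]\le\pi(k)$.

(b) The second inequality of Proposition~\ref{Mono}, with $t'=t_{5x/2}$, shows that $\Pi(2x)/\Pi(3x)\to0$ in probability. The first inequality then gives
\[
\P[\tau_{3f(t)}\le t]\le\P[X_t>2f(t)]+\IE\big[\Pi(2f(t))/\Pi(3f(t))\big]\to0 .
\]
Now let $t=e^y$. By the assumption and Proposition~\ref{Hit}, $\liminf\P[\tau_{n+1}\le t]>0$. Hence $n\le3f(t)$ eventually. If $\om_j\ge y$, the jump from $j$ to $j+1$ has rate at most $e^b/t$, so $\Po[X_t\le j]\ge\exp(-e^b)$. Thus
\[
\exp(-e^b)\,\IP\Big[\max_{j\le n/6}\om_j\ge y\Big]\le\P[X_t\le f(t)/2]\to0,
\]
which implies $n\IP[\om_1\ge y]\to0$.
\qed

\begin{lm}\label{LL0}
We have $\alf<1/2$, and Condition L$_0$ holds.
\end{lm}
\textit{Proof.} Let $\gamma(y):=\IE[e^{Z_y}]-1$. We omit the argument $y$ of $\gamma$, $\mu$ and $Q$. The inequalities $\bar Z_y\le e^{Z_y}-1\le\bar Z_y+\bar Z_y^2$ give
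\begin{equation}\label{gam}
\mu\le\gamma\le\mu+Q,\qquad\mathrm{Var}(e^{Z_y})\le4Q .
\end{equation}
Both $\gamma$ and $Q$ tend to $0$ as $y\to\infty$, and $Q\ge cy^{-2}$ for $y\ge1$.

\smallskip
\emph{Step 1. Along any sequence $y\to\infty$ with $\gamma\le Q$, we have $\IP[\om_1\ge y]=o(Q)$.}

Let $n=\lfloor1/(130Q)\rfloor$. By (\ref{Kolm}) and (\ref{gam}), with probability at least $1/2$ we have $D(n)\le y(1/4+nQ)\le y/2$. Since $\ln n=O(\ln y)$, Lemma~\ref{Lnec}(b) applies.

\smallskip
\emph{Step 2. Along any sequence $y\to\infty$ with $\gamma\ge Q/6$, we have $\gamma=o(y^{-p})$.}

Suppose instead that $\gamma\ge c_0y^{-p}$ along a subsequence. Since $p>1$, we can fix $K$ so large that $K-2-2b(3K/c_0)^{1/p}\ge1$. Let
\[
n=\lceil K/\gamma\rceil,\qquad n'=\lfloor1/(780\gamma)\rfloor,\qquad W=\exp\Big(\sum_{k\le n}(\om_k\wedge y)/y\Big).
\]
Then $\IE[W]=(1+\gamma)^n\to e^K$. For large $y$, (\ref{gam}) gives $\IE[W^2]/\IE[W]^2\le e^{4nQ}\le e^{48K}$. Since $S_n\ge y\ln W$, the Paley--Zygmund inequality yields
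\[
\IP[S_n\ge(K-1)y]\ge e^{-48K}/4 .
\]
We have $\mu\ge-Q$ and $n'Q\le1/130$. So, by (\ref{Kolm}), independently of $S_n$ and with probability at least $1/2$, $S_k-S_n\ge-y$ for all $k\in[n,n+n']$. Also $n+n'\le3Ky^p/c_0$. When both events occur, (\ref{drift}) and the choice of $K$ give $U(k)\ge y$ for all $k\in[n,n+n']$. This contradicts Lemma~\ref{Lnec}(a), because $n/(n+n')$ has a limit smaller than $1$ and $\ln(n+n')=O(\ln y)$.

\smallskip
\emph{Step 3. Conclusion.}

We use Step 1 where $\gamma\le Q$, and Step 2 together with $\IP[\om_1\ge y]\le Q$ where $\gamma>Q$. This gives $\IP[\om_1\ge y]=o(Q(y)+y^{-p})$ as $y\to\infty$. A direct computation and (\ref{phi}) show that
\[
\int_y^\infty Q(u)\,\dd u\le2\IE\big[(\om_1^2/y)\wedge|\om_1|\big]\le6y\Lambda(1/y).
\]
Integrating the tail, we obtain $G(y)/y=o(\Lambda(1/y)+y^{-p})$. On the other hand,
\[
\phi(Z_y)\ge\phi(-|Z_y|)\ge\phi(-|\om_1|/y)-(\om_1-y)^+/y,
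\]
and therefore
\[
\gamma=\IE[\phi(Z_y)]-G(y)/y\ge\Lambda(1/y)-2G(y)/y .
\]
Suppose that $\Lambda(1/y)\ge cy^{-p}$ along a sequence $y\to\infty$. Then eventually $\gamma\ge\Lambda(1/y)/2\ge Q/6$ along it, and Step 2 gives a contradiction. Hence $y^p\Lambda(1/y)\to0$. As $y^2\Lambda(1/y)$ is positive and nondecreasing, this forces $p<2$, that is, $\alf<1/2$. Condition L$_0$ follows from Lemma~\ref{LN}.
\qed

It remains to prove R$_0$. We dominate the right tail by means of the functions $h_w$, with $w$ as small as possible, and show that $w$ need not exceed a constant multiple of $v$.

For fixed $u>0$ and $w=xd(x)^2/u$, we have $h_w(x)=bx^{1/p}u^{-1}\ln(1+u)$. By L$_0$,
\begin{equation}\label{adm}
\IP\big[\om_1>h_{xd(x)^2/u}(x)\big]\le1/x\qquad\text{for all large }x .
\end{equation}
Fix a large $j_0$ and put $w_{j_0-1}=0$. For $j\ge j_0$, let $w_j$ be the smallest $w\ge w_{j-1}\vee v(2^j)$ such that $\IP[\om_1>h_w(2^j)]\le2^{-j}$. It exists by (\ref{adm}) and the right continuity of the tail. For any fixed $u$, (\ref{adm}) and $N(2^j)\to\infty$ show that $w_j\le w_{j-1}\vee(b^22^{\beta j}/u)$ for large $j$. By iteration, $w_j\le b^22^{\beta j}/u$ eventually. Thus
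\[
u_j:=2^jd(2^j)^2/w_j\to\infty .
\]

Write $x=2^j$, $y=h_{w_j}(x)$ and $\theta=d(x)/w_j$. Then $\theta y=\ln(1+u_j)$ and $x\theta d(x)=u_j$. Moreover $\theta\le\theta(x)=O(x^{-\alf})$, so $\Lambda(\theta)\le\theta d(x)$. Since $(w_j)$ is nondecreasing, Lemma~\ref{Ljump} applies with $B=1$ and $m_0=2^{j_0}$. For large $j$ we obtain, using (\ref{phi}),
\begin{gather*}
\ln\IE\big[e^{\theta(\om_1\wedge y)}\big]\le\IE[\phi(\theta(\om_1\wedge y))]\le e^{2\theta M}\Lambda(\theta)+K_1\theta d(x)\le(2+K_1)\theta d(x),\\
G(y)\le\IE\big[|\om_1|;\ \theta|\om_1|\ge1\big]\le3\Lambda(\theta)/\theta\le3d(x).
\end{gather*}
Fix $\delta>0$ such that $\delta^{-\alf}\ge2+K_1$ and $\delta+5\delta^{1-\alf}<1$. Let $n=\lfloor\delta x\rfloor$ and $\xi_k=\om_k\wedge y-d(k)$, $k\le n$. Then $\IE[e^{\theta\xi_k}]\le1$ and $\theta\sum_k|\IE[\xi_k]|\le5\theta nd(n)\le5\delta^{1-\alf}u_j$. For $z=y-4\ln n$ we have $\phi(\theta z)\sim u_j$, because $\theta\ln n\to0$. By Proposition~\ref{Draw}(a),
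\[
\IP[D(n)\ge z]\le n\IP[\om_1>y]+\frac{5\delta^{1-\alf}u_j}{\phi(\theta z)}\le\delta+5\delta^{1-\alf}+o(1).
\]
Lemma~\ref{Lnec}(b) now gives
\begin{equation}\label{slack}
2^j\,\IP[\om_1\ge h_{w_j}(2^j)]\to0 .
\end{equation}
If $w_j>w_{j-1}\vee v(2^j)$, then the minimality of $w_j$ implies $\IP[\om_1\ge h_{w_j}(2^j)]\ge2^{-j}$. By (\ref{slack}), we therefore have $w_j=w_{j-1}\vee v(2^j)$ for all large $j$. As $v$ is nondecreasing, $w_j\le Cv(2^j)$ for some $C\ge1$. By Lemma~\ref{Lh}, $h_{w_j}(2^j)\le Ch(2^j)\le h(C^{1/\alf}2^j)$. So (\ref{slack}) gives R$_0$ along the sequence $x=C^{1/\alf}2^j$, and then for all $x$ by monotonicity. This completes the proof of Theorem~\ref{Weak}.
\qed

\section{Proof of Theorem~\ref{Strong} and of the corollaries}\label{SecStrong}

\textit{Sufficiency.} Assume (ii). By Proposition~\ref{Hit} and the Borel--Cantelli lemma, $\P$-a.s.,
\begin{equation}\label{tauas}
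|\ln\tau_{n+1}-D(n)|\le4\ln n\qquad\text{for all large }n .
\end{equation}
With Lemmas~\ref{LD} and~\ref{Lh}, this gives $s(\tau_n)/n\to1$ $\P$-a.s. Condition L with $\eps=1$ says that $\IE|\om_1|^p<\infty$, so $U(n)\sim-bp\,n^{1/p}$ a.s. Fix $a\in(0,1)$. For $\IP$-a.e.\ $\om$ and all large $n$,
\[
\Po^n[\tau_{an}<\infty]=\frac{\sum_{k\ge n}e^{U(k)}}{\sum_{k\ge\lfloor an\rfloor}e^{U(k)}}\le\sum_{k\ge n}e^{U(k)-U(an)}\le\sum_{k\ge n}e^{-ck^{1/p}} .
\]
This is summable in $n$. So $\P$-a.s., for large $n$ and $\tau_n\le t<\tau_{n+1}$, we have $an\le X_t\le n$, while $s(t)\sim n$. As $a$ is arbitrary, $X_t/s(t)\to1$ $\P$-a.s.

\medskip\noindent
\textit{Necessity of Condition R.} Note that (\ref{tauas}) requires no assumption on the environment. Suppose that $\alf<1/2$ and that R fails. For every integer $K\ge1$, $\sum_n\IP[\om_1>h(2Kn)]=\infty$ by monotonicity. So a.s.\ $D(n)\ge\om_n-b\ge h(2Kn)-b$ infinitely often. By (\ref{tauas}) and Lemma~\ref{Lh}, $s(\tau_{n+1})\ge Kn$ infinitely often. Hence $\liminf X_t/s(t)=0$, which is the last assertion of the theorem.

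From now on assume (i). By Theorem~\ref{Weak}, $\alf<1/2$, Conditions L$_0$ and R$_0$ hold, and $f\sim s$. By the previous paragraph, R holds.

\medskip\noindent
\textit{Necessity of Condition L.} Since $X_{\tau_n}=n$, we have $s(\tau_n)/n\to1$ $\P$-a.s. By (\ref{tauas}) and Lemma~\ref{Lh}, for every $\lambda>1$, $\IP$-a.s.,
\begin{equation}\label{Dup}
D(n)<h(\lambda n)\qquad\text{for all large }n .
\end{equation}
Fix an integer $r\ge1$, and put $\lambda=2^{1/(3r)}$ and $\delta=4^{1/r}-1$. Call a large integer $k$ \emph{regular} if $N(2^{k+1})\ge N(2^k)/2$. For such $k$, (\ref{hv}) gives $\theta(2^k)\le4\theta(2^{k+1})$. So there is $x\in\{2^k\lambda^{3i}:0\le i<r\}$ such that
\[
\theta:=\theta(x)\le(1+\delta)\theta',\qquad\text{where }\theta':=\theta(\lambda^3x).
\]
Let $N=N(x)$, $z=h(\lambda^3x)$ and $\xi_i=\om_i\wedge(1/\theta')-d(\lambda x)$. We have $1/\theta\le1/\theta'\le4/\theta\le h(x)$ for large $k$. Hence Lemma~\ref{Lcum} applies with $y=1/\theta'$, both at $x$ and at $\lambda^3x$. It gives
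\[
\ln\IE[e^{\theta\xi_1}]\ge cN/x,\qquad\ln\IE[e^{\theta'\xi_1}]\le-cN/x .
\]
Also $e^{\theta'z}=1+N(\lambda^3x)\le3N$. Let $m=\lfloor(\lambda^2-\lambda)x/3\rfloor$. Proposition~\ref{Draw}(b) and the exponential Markov inequality yield
\[
\IE[T_z]\le\frac{e^4(3N)^{1+\delta}}{cN/x}\le CxN^\delta,\qquad\IP[\xi_1+\dots+\xi_m>-z]\le3Ne^{-cNm/x}.
\]
Since $N\to\infty$, Proposition~\ref{Draw}(c) gives $\IP[T_z\le2m]\ge cN^{-\delta}$ for large regular $k$.

Let $E_k$ be the event that $U(j)-U(i)\ge z$ for some integers $\lambda x\le i<j\le\lambda^2x$. We have $U(i)-U(i-1)\ge\xi_i$ for $i\ge\lambda x$, and $N\le2N(2^k)$. Therefore $\IP[E_k]\ge cN(2^k)^{-\delta}$. The event $E_k$ depends only on the $\om_i$ with $2^k<i\le2^{k+1}$, so these events are independent. On $E_k$ the inequality in (\ref{Dup}) fails at $n=\lfloor\lambda^2x\rfloor$. By the second Borel--Cantelli lemma, the numbers $a_k:=N(2^k)^{-\delta}$ satisfy
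\[
\Sigma:=\sum_{k\text{ regular}}a_k<\infty .
\]
If $k$ is large and not regular, then $a_k\le2^{-\delta}a_{k+1}$. Thus, for $k_1\ge k_0$ with $k_0$ large,
\[
(1-2^{-\delta})\sum_{k=k_0}^{k_1}a_k\le\Sigma+a_{k_1+1}.
\]
Since $a_k\to0$, we conclude that $\sum_kN(2^k)^{-\delta}<\infty$. As $\delta\to0$ when $r\to\infty$, Lemma~\ref{LN} gives Condition L. This completes the proof of Theorem~\ref{Strong}.
\qed

\noindent
\textit{Proof of Corollaries~\ref{CorVar} and~\ref{CorStable}.} In both cases $\Lambda(\theta)\sim c'\theta^\kappa$ as $\theta\to0$. For finite variance, $\kappa=2$ and $c'=\sigma^2/2$ by dominated convergence. In Corollary~\ref{CorStable}, $c'=c\,\Gamma(2-\kappa)/(\kappa-1)$, because $\Lambda(\theta)=\int_0^\infty\theta(1-e^{-\theta y})\IP[|\om_1|>y]\,\dd y$.

For $\alf<1/2$, each of L and L$_0$ holds exactly when $p<\kappa$, that is, when $\alf<1-1/\kappa$. This is automatic if $\kappa=2$. Assume it, and put $a=\alf/(\kappa-1)$ and $A=(b/c')^{1/(\kappa-1)}$. From (\ref{defh}) we get $\theta(x)\sim Ax^{-a}$ and $\ln N(x)\sim(1-\kappa a)\ln x$. Therefore
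\[
h(x)\sim\frac{1-\kappa a}A\,x^a\ln x,\qquad h^{-1}(y)\sim\Big(\frac{aA}{1-\kappa a}\,\frac y{\ln y}\Big)^{1/a}.
\]
The constant $aA/(1-\kappa a)$ equals $C^*$ in the first case and $C_\kappa$ in the second. Finally, R is equivalent to $\IE[h^{-1}(\om_1);\,\om_1>h(2x_0)]<\infty$, and R$_0$ is equivalent to $h^{-1}(y)\IP[\om_1>y]\to0$. Both corollaries now follow from Theorems~\ref{Strong} and~\ref{Weak}.
\qed

\begin{thebibliography}{99}
\bibitem{CR} Y.~S. Chow, H. Robbins. On sums of independent random variables with infinite moments and ``fair'' games. \emph{Proc. Nat. Acad. Sci. USA} 47 (1961), 330--335.
\bibitem{GPS} C. Gallesco, S. Popov, G.~M. Sch\"utz. Localization for a random walk in slowly decreasing random potential. \emph{J. Stat. Phys.} 150 (2013), 285--298. arXiv:1210.1972.
\bibitem{HMW} O. Hryniv, M.~V. Menshikov, A.~R. Wade. Random walk in mixed random environment without uniform ellipticity. \emph{Proc. Steklov Inst. Math.} 282 (2013), 106--123. arXiv:1211.2987.
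\bibitem{Igl} D.~L. Iglehart. Extreme values in the GI/G/1 queue. \emph{Ann. Math. Statist.} 43 (1972), 627--635.
\bibitem{Kall} O. Kallenberg. \emph{Foundations of Modern Probability}, 2nd ed. Springer, 2002.
\bibitem{KKS} H. Kesten, M.~V. Kozlov, F. Spitzer. A limit law for random walk in a random environment. \emph{Compositio Math.} 30 (1975), 145--168.
\bibitem{MW1} M.~V. Menshikov, A.~R. Wade. Random walk in random environment with asymptotically zero perturbation. \emph{J. Eur. Math. Soc.} 8 (2006), 491--513.
\bibitem{MW2} M.~V. Menshikov, A.~R. Wade. Logarithmic speeds for one-dimensional perturbed random walks in random environments. \emph{Stochastic Process. Appl.} 118 (2008), 389--416.
\bibitem{Pruitt} W.~E. Pruitt. The growth of random walks and L\'evy processes. \emph{Ann. Probab.} 9 (1981), 948--956.
\bibitem{Sinai} Ya.~G. Sinai. The limiting behavior of a one-dimensional random walk in a random medium. \emph{Theory Probab. Appl.} 27 (1982), 256--268.
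\bibitem{Singh} A. Singh. A slow transient diffusion in a drifted stable potential. \emph{J. Theoret. Probab.} 20 (2007), 153--166.
\end{thebibliography}

\end{document}
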